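# Minimax Rates for the Reconstruction of Convex Bodies from Noisy Brightness Functions with Random Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an origin-symmetric convex body $K\subset\mathbb R^d$ from $N$ observations of the form
$$Y=b_K(Z)+\sigma\varepsilon,$$
where $b_K(z)$ is the area of the shadow of $K$ in direction $z$, the direction $Z$ is uniform and $\varepsilon$ is Gaussian. We prove that the minimax risk in Hausdorff distance is $N^{-1/(3(d-1))}$, up to a power of $\log N$, in every dimension and without smoothness assumptions. For $d=3$ this is $N^{-1/6}$, whereas the known rate is about $N^{-1/30}$. The proof combines a local stability theorem for Minkowski's problem with a two-norm chaining bound on anisotropic test functions. The same theorem shows that $N^{-1/(d-1)}$ is, up to logarithms, the minimax rate for reconstruction from random outer normals when $d\ge3$.

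## 1 Introduction

Let $d\ge2$ and $\sigma>0$. This paper concerns the nonlinear regression model
$$Y_i=b_K(Z_i)+\sigma\varepsilon_i,\qquad i=1,\dots,N,\tag{1.1}$$
with independent standard normal errors $\varepsilon_i$ and, independently of them, i.i.d. directions $Z_i$ that are uniform on the unit sphere. The *brightness* $b_K(z)$ is the $(d-1)$-dimensional volume of the projection of $K$ onto $z^\perp$. By Aleksandrov's projection theorem, $b_K$ determines an origin-symmetric convex body $K$. We ask how accurately $K$ can be recovered in Hausdorff distance.

This is a basic problem of geometric tomography (Gardner, 2006) and an idealisation of the inversion of asteroid lightcurves (Kaasalainen and Torppa, 2001). Gardner, Kiderlen and Milanfar (2006) analysed a least squares estimator for evenly spread deterministic directions. They bound its prediction error by entropy methods and then apply global stability estimates that go back to Campi (1988) and Bourgain and Lindenstrauss (1988). For $d=3$ this gives a Hausdorff rate of about $N^{-1/30}$. Bianchi, Gardner and Kiderlen (2011, Section 10) point out that Hausdorff rates obtained by this method are not expected to be optimal. For the related problem in which the support function is measured, sharp $L^2$ results are available (Guntuboyina, 2012; Kur, Rakhlin and Guntuboyina, 2020). To our knowledge, the minimax exponent for brightness data was not known for any $d\ge3$.

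We show that this exponent is $1/(3(d-1))$. Our starting point is the treatment of PDE regression with random design by Siebel (2024), which builds on Nickl, van de Geer and Wang (2020) and Nickl and Wang (2024). There the two norms in the chaining inequality have different roles. The $L^2$-entropy is computed from the smoothing order of the forward map and fixes the rate. The $L^\infty$-entropy enters only a lower-order term, so a crude bound suffices. A stability estimate then transfers the result to the parameter.

Used globally, this scheme loses a power of $N$ in the present problem (Remark 3.3). We therefore use it separately on each member of a large family of ellipsoids in the space of normals. The resulting local bounds are the input to a new stability theorem for Minkowski's problem, which is linear up to logarithms.

Several tools are borrowed. The ellipsoids come from the logarithmic Laplace transform of a convex body (Bubeck and Eldan, 2019) and play the part of the cap coverings of Bárány and Larman (1988). The stability proof adapts the construction of mean value sets by obstacle problems (Caffarelli, 1998; Blank and Hao, 2015). The estimator minimises a multiscale discrepancy in the manner of Nemirovski (1985).

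**Organisation of the paper:** Section 2 states the stability theorem and a decomposition of its test functions. Section 3 gives the upper and lower bounds for (1.1) and treats a second model. All proofs are in Section 4.

## 2 A general inverse problem for convex bodies

**Notation 2.1 (Preliminary).**

i) We put $m=d-1$. The closed unit ball is $B$, the unit sphere is $\mathbb S$, and $\omega$ is the uniform probability measure on $\mathbb S$.

ii) $|E|$ is the volume of $E\subset\mathbb R^d$, and $\mathcal H^m$ is $m$-dimensional Hausdorff measure. $H^s$ denotes the Sobolev space on $\mathbb S$.

iii) Positive constants $c$ depend only on $d$, $\sigma$ and the radii defining the class of bodies. They may change from line to line.

### 2.1 Convex bodies and surface area measures

For $0<r<R$ let $\mathcal K(r,R)$ be the set of convex bodies with $rB\subset K\subset RB$, and let $\mathcal K_e(r,R)$ be its origin-symmetric members. The support function is $h_K(v)=\max_{x\in K}x\cdot v$. The surface area measure $S_K$ assigns to a Borel set $E\subset\mathbb S$ the area of the boundary points with an outer normal in $E$. Cauchy's formula reads
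$$b_K(z)=\frac12\int|z\cdot v|\,dS_K(v).$$
We use the distances
$$\delta(K,L)=\max_{\mathbb S}|h_K-h_L|,\qquad \delta_*(K,L)=\min_{x\in\mathbb R^d}\delta(K+x,L).$$
They coincide for origin-symmetric bodies, because $x\mapsto\delta(K+x,L)$ is then convex and even.

### 2.2 A stability result

**Condition 2.2 (Local closeness).** Two finite measures $\mu_0,\mu_1$ on $\mathbb S$ are *$\lambda$-close over $\mathcal K(r_1,R_1)$* if, for all bodies $M\subset C$ in $\mathcal K(r_1,R_1)$,
$$\Big|\int(h_C-h_M)\,d(\mu_1-\mu_0)\Big|\le\lambda\Big[(\mu_0+\mu_1)(\{h_M<h_C\})+\mathcal H^m(\partial C\setminus M)\Big].\tag{2.1}$$

**Theorem 2.3 (Stability).** *Given $0<r<R$, there are $r_1,R_1,c>0$ with the following property. If $K,L\in\mathcal K(r,R)$, $0<\lambda\le1/3$, and $S_K,S_L$ are $\lambda$-close over $\mathcal K(r_1,R_1)$, then*
$$\delta_*(K,L)\le c\,\lambda\log^3(1/\lambda).$$

**Remark 2.4 (Global distances).** Without the bracket in (2.1), one obtains essentially the convex-dual distance of Abdallah and Mérigot (2015). Cutting a vertex off a polytope shows that this distance, like the total variation distance, allows no Hölder exponent better than $1/(d-1)$; see also Hug and Schneider (2002). Condition 2.2 asks for a smaller error when the piece cut off is small, and this restores the exponent one.

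### 2.3 Local test functions

**Definition 2.5 (Atoms).** Let $\mathcal A$ be the set of functions on $\mathbb R^d$ that are supported in $B$ and have $C^{2d+2}$-norm at most one. For an ellipsoid $P=v_0+AB$, with $A$ symmetric and positive definite, let $p(P)$ be its shortest semi-axis. Put
$$\mathcal A(P)=\{\alpha_0(A^{-1}(\cdot-v_0)):\alpha_0\in\mathcal A\},\qquad \bar\alpha(v)=\int_1^2\alpha(sv)\,ds\quad(v\in\mathbb S).$$
Given $c_0>0$, let $\mathcal E_t$ consist of the ellipsoids $P\subset\{1/2\le|v|\le3\}$ with $p(P)\ge c_0t$ for which all entries of $v_0$ and $A$ lie in $c_0t\,\mathbb Z$. Then $\#\mathcal E_t\le ct^{-c}$.

**Proposition 2.6 (Decomposition).** *Given $r_1,R_1$, there are $c_0,c_*,c>0$ with the following property. Let $t=2^{-J}$ with $J\in\mathbb N$, and let $M\subset C$ belong to $\mathcal K(r_1,R_1)$. Put $u=h_C-h_M$ and $a=\mathcal H^m(\partial C\setminus M)$. For each $T\in\{t,2t,\dots,1/2\}$ there are a finite family $\mathcal P_T$ in $\mathcal E_t$, possibly with repetitions, and atoms $\alpha_{T,P}\in\mathcal A(P)$ such that:*

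i) *on $\mathbb S$,*
$$\Big|u-c_*\log(1/t)\sum_TT\sum_{P\in\mathcal P_T}\bar\alpha_{T,P}\Big|\le c\,t\log(1/t)\,\mathbf 1_{\{u>0\}};$$

ii) *$p(P)\ge T/c$ for $P\in\mathcal P_T$, and $\sum_{P\in\mathcal P_T}\mathbf 1_P\le c\,\mathbf 1_{\{u>0\}}$;*

iii) *$\sum_{P\in\mathcal P_T}|P|^{-1}\le c\,T^{-m}a$.*

## 3 Application: regression on brightness functions

Fix $0<r<R$. Take $r_1,R_1$ from Theorem 2.3 and $c_0$ from Proposition 2.6. The cosine transform
$$\mathscr Cf(z)=\frac12\int|z\cdot v|f(v)\,d\omega(v)$$
is an isomorphism from the even functions in $H^s$ onto those in $H^{s+\beta}$, where $\beta=(d+2)/2$ (Lemma 4.4 g)). For an atom $\alpha$, let $\alpha^\sharp$ be the even function that $\mathscr C$ maps to the even part of $\bar\alpha$. For symmetric $L$, Fubini's theorem gives
$$\int\alpha^\sharp b_L\,d\omega=\int\bar\alpha\,dS_L.\tag{3.1}$$

Let $t$ be the largest power of two not exceeding $(\log N/N)^{1/(3m)}$, and put $s_P=|P|^{1/2}p(P)^{-\beta}$. Define
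$$\mathscr J_N(L)=\max_{P\in\mathcal E_t}\ \sup_{\alpha\in\mathcal A(P)}\ \frac1{s_P}\Big|\frac1N\sum_{i=1}^NY_i\,\alpha^\sharp(Z_i)-\int\alpha^\sharp b_L\,d\omega\Big|.$$
This functional is continuous in $L$, and $\mathcal K_e(r,R)$ is compact. Let $\hat K$ be a measurable minimiser over this class.

**Theorem 3.1 (Upper bound).** *For all large $N$ and all $K\in\mathcal K_e(r,R)$, with probability at least $1-c/N$,*
$$\delta(\hat K,K)\le c\,N^{-\frac1{3(d-1)}}(\log N)^5.$$
*The same bound holds for $\mathbb E_K\,\delta(\hat K,K)$.*

**Theorem 3.2 (Lower bound).** *For all large $N$,*
$$\inf_{\tilde K}\sup_{K\in\mathcal K_e(r,R)}\mathbb E_K\,\delta(\tilde K,K)\ge c\,N^{-\frac1{3(d-1)}},$$
*where the infimum is over all estimators. This remains true if the $Z_i$ are replaced by arbitrary deterministic directions.*

**Remark 3.3 (Prediction and estimation error).**

i) The lower bound bends an edge of a body by an amount $t$, which changes $b_K$ by $O(t^{3m/2})$ in $L^2$. Hence a global estimate $\delta(K,L)\le c\|b_K-b_L\|_{L^2}^\tau$ forces $\tau\le2/(3m)$. To reach our rate through such an estimate, one would need an almost parametric prediction error.

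ii) We do not determine the exact power of $\log N$. The upper bound is for random design and for $\hat K$, which uses $r$ and $R$. We do not know whether the least squares estimator attains the rate.

### Comments on further models

Abdallah and Mérigot (2015) observe the outer normals $V_1,\dots,V_N$ at independent uniform points on the boundary of a body $K$ of unit surface area. Thus the $V_i$ are i.i.d. with law $S_K$, and no symmetry is assumed. They obtain the rate $N^{-2/(d(d+3))}$.

To recentre the empirical measure, put
$$\hat y=\Big(\sum_iV_iV_i^\top\Big)^{-1}\sum_iV_i,\qquad \hat\mu=\frac1N\sum_i(1-\hat y\cdot V_i)\,\delta_{V_i}.$$
This measure has barycentre zero. Let $\check K$ be a polytope with surface area measure $\hat\mu$ if one exists, and $B$ otherwise.

**Theorem 3.4 (Random normals).** *Let $d\ge3$, and suppose that the radius of the ball of unit surface area lies in $(r,R)$. For large $N$, uniformly over $K\in\mathcal K(r,R)$ of unit surface area,*
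$$\delta_*(\check K,K)\le c\,N^{-\frac1{d-1}}(\log N)^6$$
*with probability at least $1-c/N$. Conversely, for every estimator there is such a $K$ at which the error exceeds $cN^{-1/(d-1)}$ with probability at least $1/4$.*

## 4 Appendix

### 4.1 Proofs of Section 2

The classical results used below are stated in Lemma 4.4. We begin by reducing Theorem 2.3 to a linear problem.

Let $\varrho$ be a random rotation with a smooth positive density. Let $\mu_0$ and $\mu_1$ be the expectations of $S_{\varrho K}$ and $S_{\varrho L}$. These measures have smooth positive densities and barycentre zero. They are still $\lambda$-close, since the class of pairs $(M,C)$ is rotation invariant and the right side of (2.1) is affine in the measures. We may let $\varrho$ concentrate at the identity. By Lemma 4.4 a), it therefore suffices to bound the distance between the bodies with measures $\mu_0$ and $\mu_1$.

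For $\tau\in[0,1]$ let $C_\tau$ have surface area measure $(1-\tau)\mu_0+\tau\mu_1$ and Steiner point zero. These bodies lie in a class $\mathcal K(r_0,R_0)$ determined by $d,r,R$. We set $r_1=r_0/2$ and $R_1=2R_0$.

Fix $\tau\in(0,1)$ and write
$$C=C_\tau,\qquad h=h_C,\qquad \mu=S_C,\qquad \zeta=\mu_1-\mu_0,\qquad \theta=\frac1{\min(\tau,1-\tau)}.$$
Then $\mu_0+\mu_1\le\theta\mu$. By Lemma 4.4 c) and d), the function $\psi=\partial_\tau h_{C_\tau}$ is $C^2$, and for every convex body $M$
$$\int h_M\,d\zeta=m\int\psi\,dS(M,C).\tag{4.1}$$
Adding a linear function to $\psi$ does not affect (4.1), so we normalise by $\int\psi(v)\,v\,d\mu=0$. Our aim is to bound
$$H=\|\psi/h\|_\infty.$$
For measurable $g:\mathbb S\to[0,1]$ define a mass and an average by
$$\pi(g)=\int gh\,d\mu,\qquad \operatorname{av}(g)=\frac1{\pi(g)}\int g\psi\,d\mu.$$
Note that $|\operatorname{av}(g)|\le H$.

**Lemma 4.1 (Comparison).** *Suppose $S_M=(1+\epsilon k)\mu$ with $|\epsilon k|\le1/2$. Then*
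$$\Big|\int(h_M-h)\,d\zeta-\epsilon\int k\psi\,d\mu\Big|\le H\Big[m\int(h_M-h)\,d\mu-\epsilon\int kh\,d\mu+2\epsilon^2\int k^2h\,d\mu\Big].$$

*Proof.* For $|x|\le1/2$ we have $m((1+x)^{1/m}-1)\ge\log(1+x)\ge x-x^2$. By Lemma 4.4 d),
$$\nu=mS(M,C)-m\mu-(\epsilon k-\epsilon^2k^2)\mu$$
is therefore a nonnegative measure. By (4.1), the difference to be bounded equals $\int\psi\,d\nu-\epsilon^2\int k^2\psi\,d\mu$. Now use $|\psi|\le Hh$, and compute $\int h\,d\nu$ from $\int h\,dS(M,C)=\int h_M\,d\mu$. ∎

The next lemma roughly doubles the mass of a weight while hardly changing the average.

**Lemma 4.2 (Local step).** *There is $\pi_0>0$ with the following property. If $\pi=\pi(g)\in(0,\pi_0]$ and $\pi^{1/(2m)}\le\epsilon\le1/8$, then there is $g^+:\mathbb S\to[0,1]$ with $\frac32\pi\le\pi(g^+)\le3\pi$ and*
$$|\operatorname{av}(g^+)-\operatorname{av}(g)|\le c\,\epsilon H+c\,\theta\,\frac{\min(\lambda,\pi^{1/m})}{\epsilon}.$$

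*Proof.* Put $f=1-\epsilon+2\epsilon g$. Among convex bodies $M\subset C$, minimise
$$J(M)=\int h_Mf\,d\mu-|C|\log|M|.$$
A minimiser $M$ exists by Blaschke's selection theorem, since $J\to\infty$ as $|M|\to0$. Write
$$u=h-h_M\ge0,\qquad D=\{v\in\mathbb S:u(v)>0\},\qquad \kappa=|M|/|C|.$$

*Step 1: $M$ is close to $C$.* Minkowski's inequality gives
$$\int u\,d\mu\le d|C|(1-\kappa^{1/d})\le|C|\log(1/\kappa).$$
Together with $J(M)\le J(C)$, this yields
$$|C|\log(1/\kappa)\le\int uf\,d\mu\le(1-\epsilon)|C|\log(1/\kappa)+2\epsilon\int gu\,d\mu.$$
Hence $1-\kappa\le\log(1/\kappa)\le c\pi\|u\|_\infty$. On the other hand, $C\setminus M$ contains a cap of $C$ of depth $\|u\|_\infty$. That cap contains a homothetic copy of $C$ with ratio $\|u\|_\infty/(2R_0)$, so $\|u\|_\infty^d\le c(1-\kappa)$. It follows that
$$\|u\|_\infty\le c\pi^{1/m},\qquad 1-\kappa\le c\pi^{1+1/m}\le c\pi\epsilon^2.\tag{4.2}$$
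For small $\pi_0$ we thus have $M\in\mathcal K(r_1,R_1)$, and $\gamma=(1-\kappa)/\epsilon\le1/10$.

*Step 2: optimality conditions.* Let $\xi\ge0$ be continuous and let $s>0$ be small. The Wulff shape of $h_M-s\xi$ is admissible, and its support function is at most $h_M-s\xi$. By Lemma 4.4 e), minimality gives $\int\xi\,dS_M\ge\kappa\int\xi f\,d\mu$. If $\xi$ has compact support in the open set $D$, the Wulff shape of $h_M+s\xi$ is admissible too, which gives the reverse inequality. So $S_M\ge\kappa f\mu$, with equality on $D$.

A point of $\partial M$ with a normal in $D^c$ lies on $\partial C$ and has the same normal there. Hence $S_M\le\mu$ on $D^c$.

We may therefore write $S_M=(1+\epsilon k)\mu$, where
$$k\ge\kappa(2g-1)-\gamma\ \text{ with equality on }D,\qquad k\le0\ \text{ on }D^c.$$
Put $g'=2\kappa g-k$. Then $0\le g'\le\kappa+\gamma$, and $g'=\kappa+\gamma$ on $D$. Moreover $1\le\kappa+\gamma\le1.1$ and $|k|\le\min(2,\,2g+g')$. We define $g^+=g'/(\kappa+\gamma)$.

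*Step 3: masses.* Monotonicity of mixed volumes and Minkowski's inequality give $d|C|\kappa\le\int h\,dS_M\le d|C|=\int h\,d\mu$. By (4.2),
$$0\le-\int kh\,d\mu\le\frac{c\pi^{1+1/m}}\epsilon\le c\pi\cdot\pi^{1/(2m)}\le c\pi\epsilon.\tag{4.3}$$
Since $\int g'h\,d\mu=2\kappa\pi-\int kh\,d\mu$, the bounds on $\pi(g^+)$ follow for small $\pi_0$. In particular $\int g'\,d\mu\le c\pi$, and so
$$\mu(D)\le c\pi,\qquad \int(|k|+k^2)\,d\mu\le c\pi.$$
By Step 2, $\mathcal H^m(\partial C\cap M)\ge S_M(D^c)$. Consequently
$$\mathcal H^m(\partial C\setminus M)\le\mu(D)-\epsilon\int_{D^c}k\,d\mu\le c\pi.$$

*Step 4: averages.* Condition 2.2 now gives $|\int u\,d\zeta|\le c\theta\lambda\pi$. We also have $|\int u\,d\zeta|\le\theta\|u\|_\infty\mu(D)\le c\theta\pi^{1+1/m}$. The bracket in Lemma 4.1 is at most $c\pi\epsilon^2$, because $h_M\le h$ and because of Step 3. Thus
$$\Big|\int k\psi\,d\mu\Big|\le c\pi\epsilon H+c\theta\pi\,\frac{\min(\lambda,\pi^{1/m})}\epsilon.$$
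The claim follows from (4.3) and the identity
$$\int k\psi\,d\mu=2\kappa\pi\big(\operatorname{av}(g)-\operatorname{av}(g^+)\big)+\operatorname{av}(g^+)\int kh\,d\mu.\qquad∎$$

**Lemma 4.3 (Global step).** *There is $\epsilon_0>0$ such that, for all $g:\mathbb S\to[0,1]$ and $0<\epsilon\le\epsilon_0$,*
$$\Big|\int g\psi\,d\mu\Big|\le c\lambda/\epsilon+c\,\epsilon^{1/d}H.$$

*Proof.* The matrix $\int vv^\top d\mu$ is uniformly positive definite. So there is a linear function whose subtraction from $g$ gives a function $k$ with $\int k(v)\,v\,d\mu=0$ and $|k|\le c$. By our normalisation, $\int k\psi\,d\mu=\int g\psi\,d\mu$.

By Lemma 4.4 a) and b), there is a body $M$ with $S_M=(1+\epsilon k)\mu$ and $\|h_M-h\|_\infty\le c\epsilon^{1/d}$. For small $\epsilon_0$ it lies in $\mathcal K(r_1,R_1)$. Condition 2.2, applied to $M\subset R_1B$ and to $C\subset R_1B$, gives $|\int(h_M-h)\,d\zeta|\le c\lambda$.

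Put $I=\int kh\,d\mu$. Minkowski's inequality states that $d|C|+\epsilon I\ge d|M|^{m/d}|C|^{1/d}$, whence
$$d|M|\le d|C|+\frac dm\epsilon I+c\epsilon^2.$$
Since $d|M|=\int h_M(1+\epsilon k)\,d\mu$, we obtain
$$\int(h_M-h)\,d\mu=d|M|-d|C|-\epsilon I-\epsilon\int k(h_M-h)\,d\mu\le\frac{\epsilon I}m+c\epsilon^{1+1/d}.$$
The bracket in Lemma 4.1 is therefore at most $c\epsilon^{1+1/d}$, and that lemma gives the claim. ∎

*Proof of Theorem 2.3.* Put $\ell=\log(1/\lambda)\ge1$. Let $\eta\le1/16$ be a small constant, and put $\pi_*=\min(\pi_0,\eta^{2m})$. Let $g_0$ be the indicator of a small neighbourhood of a maximum point of $|\psi/h|$, chosen so that $\pi(g_0)\le\pi_*$ and $|\operatorname{av}(g_0)|\ge0.9H$.

As long as $\pi(g_j)\le\pi_*$, obtain $g_{j+1}$ from Lemma 4.2 with
$$\epsilon_j=\pi(g_j)^{1/(2m)}+\frac\eta\ell\,\mathbf 1\{\pi(g_j)>\lambda^{2m}\}.$$
The masses grow geometrically, and at most $c\ell$ of them lie in $(\lambda^{2m},\pi_*]$. Hence
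$$\sum_j\epsilon_j\le c\eta,\qquad \sum_j\frac{\min(\lambda,\pi(g_j)^{1/m})}{\epsilon_j}\le c\lambda+\frac{c\lambda\ell^2}\eta.$$
The iteration stops at a weight of mass greater than $\pi_*$. Applying Lemma 4.3 to that weight, we find
$$0.9H\le c\eta H+\frac{c\theta\lambda\ell^2}\eta+\frac c{\pi_*}\Big(\frac\lambda\epsilon+\epsilon^{1/d}H\Big).$$
Choose first $\eta$ and then $\epsilon$ as small constants. Since $H<\infty$, it follows that $H\le c\theta\lambda\ell^2$.

Thus $\partial_\tau h_{C_\tau}$ is uniformly within $c\theta\lambda\ell^2$ of a linear function. Integration over $\tau\in[\lambda^d,1-\lambda^d]$ gives
$$\delta_*(C_{\lambda^d},C_{1-\lambda^d})\le c\lambda\ell^3.$$
By Lemma 4.4 b), the two remaining intervals contribute at most $c\lambda$. ∎

*Proof of Proposition 2.6.* For a body $G$ and $0<T\le1$ put
$$\Lambda_{G,T}(v)=T\log\int_Ge^{x\cdot v/T}\,dx,\qquad f_T=\Lambda_{C,T}-\Lambda_{M,T}.$$
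Since $M\subset C$, we have $f_T\ge0$ on $\mathbb R^d$. Let $\ell=c_1\log(1/t)$ with a large constant $c_1$. By Lemma 4.5 ii), $|f_T-u|\le T\ell$ on $4B$ for $t\le T\le1$. We may also assume $\ell\ge\max(1,4R_1)$.

*Step 1: truncation.* Fix a smooth function $\Theta$ on $[0,\infty)$ with $0\le\Theta(s)\le s$, which vanishes on $[0,2]$ and equals $s$ for $s\ge3$. Put
$$u_T=T\ell\,\Theta\big(f_T/(T\ell)\big),\qquad w_T=u_T-u_{2T}.$$
On $4B$ we have $|u_T-u|\le4T\ell$, and $u_T=0$ wherever $u\le T\ell$. In particular $u_1=0$ there. Hence, on $4B$,
$$u_t=\sum_Tw_T,\qquad |w_T|\le12T\ell,\qquad |u-u_t|\le4t\ell\,\mathbf 1_{\{u>0\}}.\tag{4.4}$$

*Step 2: derivatives.* Fix $T$ and define
$$\Phi=\Lambda_{C,T}+\Lambda_{M,T}+\Lambda_{C,2T}+\Lambda_{M,2T}+\tfrac T2|\cdot|^2,\qquad |e|_v^2=D^2\Phi(v)[e,e]/T.$$
Then $|e|\le|e|_v\le c|e|/T$. We measure derivatives at $v$ in the norm $|\cdot|_v$.

By Lemma 4.5 i) and polarisation, the derivatives of orders $2,\dots,2d+2$ of the four transforms are bounded by $cT$. So Lemma 4.6 applies to $\Phi$, with some radius $\rho_0$.

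Let $f$ be $f_T$ or $f_{2T}$, and let $|e|_v=1$. Taylor's formula gives
$$0\le f(v\pm\rho_0e)\le f(v)\pm\rho_0Df(v)[e]+cT.$$
Therefore
$$|Df(v)[e]|\le c\,(f(v)+T).\tag{4.5}$$
In the region $2T\ell\le f_T\le3T\ell$, all derivatives of $f_T/(T\ell)$ up to order $2d+2$ are thus bounded by $c$. Outside this region, $u_T$ equals $0$ or $f_T$. The same argument applies to $u_{2T}$.

Hence the derivatives of $w_T$ of orders $2,\dots,2d+2$ are bounded by $cT\ell$. By (4.4) and Taylor's formula, so are those of orders $0$ and $1$ on $3B$.

*Step 3: cells.* Take the partition of unity $(\chi_P)$ of Lemma 4.6 with a constant radius $\rho\le1/8$. By (4.5), we can choose $\rho$ so small that $f_T+T$ and $f_{2T}+T$ vary by a factor of at most $1.1$ on each doubled cell $2P$.

Let $\mathcal P_T$ consist of the cells that meet both $\{1\le|v|\le2\}$ and $\{w_T\ne0\}$. For these cells, $2P\subset\{1/2\le|v|\le3\}$. At some point of $P$ we have $f_T>2T\ell$ or $f_{2T}>4T\ell$. In either case
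$$u\ge T\ell/2\quad\text{on }2P.\tag{4.6}$$
This proves ii).

By Step 2, $\frac23\chi_Pw_T=c_*T\log(1/t)\,\alpha_{T,P}$ with $\alpha_{T,P}\in\mathcal A(P)$, provided $c_*$ is large. Since $\bar u=\frac32u$, assertion i) follows from (4.4).

*Step 4: counting.* Let $O$ be the union of the cells in $\mathcal P_T$. On a cell, $\det(D^2\Phi/T)$ is comparable to $|P|^{-2}$. The overlap is bounded and $\nabla\Phi$ is injective, so
$$\sum_{P\in\mathcal P_T}|P|^{-1}\le c\int_O\det(D^2\Phi/T)\,dv=cT^{-d}\,|\nabla\Phi(O)|.\tag{4.7}$$

Put $G=(C+M)/2$. For $v\in O$, Lemma 4.5 iii) shows that $\nabla\Phi(v)/4=z+Tv/4$, where $z\in G$ and $z\cdot v\ge h_G(v)-2dT$. Thus $z$ lies within distance $4dT$ of $\partial G$. By (4.6), we also have
$$z\cdot v-h_M(v)\ge T\ell/4-2dT.$$
For large $c_1$, the set $\nabla\Phi(O)/4$ therefore lies in the $(4d+1)T$-neighbourhood of
$$F=\{y\in\partial G:\operatorname{dist}(y,M)>T\}.$$

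Take a maximal $T$-separated subset of $F$. The open balls of radius $T/2$ about its points are disjoint and miss $M$. Each contains a piece of $\partial G$ of area at least $cT^m$, because the radial projection of $\partial G$ onto $\mathbb S$ is uniformly bi-Lipschitz. Consequently
$$|\nabla\Phi(O)|\le cT\,\mathcal H^m(\partial G\setminus M).$$
Since $M\subset G\subset C$, we have $\mathcal H^m(\partial G)\le\mathcal H^m(\partial C)$ and $\partial C\cap M\subset\partial G\cap M$. So $\mathcal H^m(\partial G\setminus M)\le a$, and (4.7) gives iii).

Finally, for $P=v_0+AB$, round $v_0$ and $\frac32A$ to the grid $c_0t\,\mathbb Z$. For small $c_0$ this gives $P'\in\mathcal E_t$ with $P\subset P'\subset2P$. Replacing $P$ by $P'$ changes only the constants in i)–iii). ∎

### 4.2 Proofs of Section 3

*Proof of Theorem 3.1.* Let $P\in\mathcal E_t$ and $p=p(P)$, and let $\alpha$ be the rescaling to $P$ of a function $\alpha_0$ supported in $B$. For integers $0\le j\le d+1$,
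$$\|\bar\alpha\|_{H^j}\le c\|\alpha\|_{H^j(\mathbb R^d)}\le c|P|^{1/2}p^{-j}\|\alpha_0\|_{C^{d+1}}.$$
By interpolation, the resulting bound on $\bar\alpha$ holds for real $j$ as well. We use it with $j=\beta$ and with $j=\beta+d/2=d+1$. The smoothing property of $\mathscr C$ and the embedding $H^{d/2}\subset L^\infty$ give
$$\|\alpha^\sharp\|_{L^2}\le c\,s_P\|\alpha_0\|_{C^{d+1}},\qquad \|\alpha^\sharp\|_\infty\le c\,s_Pt^{-d/2}\|\alpha_0\|_{C^{d+1}}.$$

Apply Lemma 4.7 to $\sigma\alpha^\sharp$ and to $b_K\alpha^\sharp$ with $x=c\log N$, and take a union bound over $\mathcal E_t$. The crude sup-norm bound does no harm, since
$$t^{-d/2}\sqrt{\log N/N}\le c\,t^{(2d-3)/2}\le c.$$
With probability at least $1-c/N$ we obtain
$$\mathscr J_N(\hat K)\le\mathscr J_N(K)\le c\sqrt{\log N/N}\le c\,t^{3m/2}.$$
On this event, (3.1) gives for all $P\in\mathcal E_t$ and $\alpha\in\mathcal A(P)$
$$\Big|\int\bar\alpha\,d(S_{\hat K}-S_K)\Big|\le c\,t^{3m/2}s_P.\tag{4.8}$$

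Now let $M\subset C$ be as in Proposition 2.6. We have $|P|\le c\,p(P)$ and $\beta=(m+3)/2$. For $P\in\mathcal P_T$ this implies
$$s_P|P|=|P|^{3/2}p(P)^{-\beta}\le c\,p(P)^{-m/2}\le cT^{-m/2}.$$
By iii), $\sum_{P\in\mathcal P_T}s_P\le cT^{-3m/2}a$. Combining i) with (4.8), we get
$$\Big|\int u\,d(S_{\hat K}-S_K)\Big|\le c\log(1/t)\Big[t\,(S_{\hat K}+S_K)(\{u>0\})+a\sum_TT\,(t/T)^{3m/2}\Big].$$
The sum over $T$ is at most $ct$, because $3m/2>1$. So Condition 2.2 holds with $\lambda=ct\log N$, and Theorem 2.3 gives $\delta(\hat K,K)\le ct(\log N)^4$. The bound in expectation follows since $\delta(\hat K,K)\le R$. ∎

*Proof of Theorem 3.2.* Fix $r<r'<r''<R$ and put $\eta=(R-r'')/2$. For a new small parameter $t$, let $E_t$ be the centred ellipsoid with semi-axes $1,t,\dots,t$. Define
$$K_0=\operatorname{conv}\big(r'B\cup\{\pm r''e_d\}\big)+\eta E_t.$$
For $x=(x_1,x')\in\mathbb R^m$ and a body $G$ put
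$$\iota(x)=(tx_1,x',1),\qquad q_G(x)=t^{-1}\big(h_G(\iota(x))-r''\big).$$
On a small ball $U$ about the origin, which does not depend on $t$, the function $q_{K_0}$ equals $q(x)=\eta\sqrt{1+|x|^2}$. Extend functions $f$ on $\mathbb S$ homogeneously of degree one. If $f$ is supported in the upper hemisphere, Lemma 4.4 f) and a linear change of variables give
$$\int f\,dS_G=t^{m-1}\int f(\iota(x))\,d\mathrm{MA}(q_G)(x).\tag{4.9}$$

Choose $\chi\in C_c^\infty(U)$ such that $\xi=\partial_1^{d+1}\chi$ is not identically zero and $|\xi|\le\frac12\det D^2q$. Define an even signed measure $\zeta$ by
$$\int f\,d\zeta=t^{m-1}\int\big[f(\iota(x))+f(-\iota(x))\big]\xi(x)\,dx.$$
By (4.9), $|\zeta|\le S_{K_0}/2$. So $S_{K_0}+\zeta=S_{K_1}$ for an origin-symmetric body $K_1$.

*The brightness functions are close.* Integrate by parts $j$ times in $x_1$, for $j=0$ and $j=d+1$, and apply the Cauchy–Schwarz inequality. This gives $\|\zeta\|_{H^{-j}}\le ct^{m-3/2+j}$. Interpolation at $j=\beta$ yields
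$$\|b_{K_1}-b_{K_0}\|_{L^2}\le c\|\zeta\|_{H^{-\beta}}\le ct^{3m/2}.$$
Moreover $\zeta\to0$ weakly as $t\to0$. By Lemma 4.4 a), $K_1$ and $K_0$ have the same limit, so both lie in $\mathcal K_e(r,R)$ for small $t$.

*The bodies are far apart.* Suppose that $\delta(K_0,K_1)/t\to0$ along a sequence $t\to0$. Then $q_{K_1}\to q$ uniformly on $U$, and so $\mathrm{MA}(q_{K_1})\to\mathrm{MA}(q)$ weakly. But (4.9) shows that $\mathrm{MA}(q_{K_1})=\mathrm{MA}(q)+\xi\,dx$ on $U$ for every $t$, a contradiction. Hence $\delta(K_0,K_1)\ge ct$ for small $t$.

The Kullback–Leibler divergence between the two laws of the data is $N\|b_{K_1}-b_{K_0}\|_{L^2}^2/(2\sigma^2)$. It is at most one when $t$ is a small multiple of $N^{-1/(3m)}$, and Le Cam's two-point bound gives the theorem. For deterministic directions, the average divergence over all common rotations of $K_0$ and $K_1$ has the same value. Some rotation therefore gives the same bound. ∎

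*Proof of Theorem 3.4.* Let $\mu_N$ be the empirical measure. Let $t$ be the largest power of two not exceeding $(\log N/N)^{1/m}$, and recall that $m\ge2$.

By Hoeffding's inequality and a net on $\mathbb S$, the following hold with probability at least $1-c/N$. First, $|\hat y|\le c\sqrt{\log N/N}\le ct$, so $\mu_N\le2\hat\mu$ for large $N$. Second, $\int|z\cdot v|\,d\hat\mu(v)$ is bounded above and away from zero, uniformly in $z$. By Lemma 4.4 a), $K$ and a translate of $\check K$ then lie in one fixed class. We use Theorem 2.3 and Proposition 2.6 for that class.

For $P\in\mathcal E_t$ put $\varsigma_P^2=\int\overline{\mathbf 1_P}\,dS_K$. Lemma 4.7, with $s=c\varsigma_P$ and $U=c$, and a union bound show that, with probability at least $1-c/N$,
$$\Big|\int\bar\alpha\,d(\mu_N-S_K)\Big|\le c\,(\varsigma_Pt^{m/2}+t^m)\qquad\text{for all }P\in\mathcal E_t,\ \alpha\in\mathcal A(P).$$

Let $M\subset C$ and put $D=\{u>0\}\cap\mathbb S$. By ii) and iii) of Proposition 2.6,
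$$\sum_{P\in\mathcal P_T}\varsigma_P^2\le cS_K(D),\qquad \#\mathcal P_T\le cT^{-m}a.$$
By the Cauchy–Schwarz inequality, scale $T$ contributes to $|\int u\,d(\mu_N-S_K)|$ at most
$$c\log(1/t)\,T\,(t/T)^{m/2}\big(S_K(D)+a\big)\le c\,t\log(1/t)\big(S_K(D)+a\big).$$
There are at most $c\log N$ scales. The remainder in i) contributes at most $ct\log(1/t)(S_K+\hat\mu)(D)$. Finally, $|\int u\,d(\hat\mu-\mu_N)|\le ct\,\hat\mu(D)$. So Condition 2.2 holds with $\lambda=ct(\log N)^2$, and Theorem 2.3 gives the upper bound.

For the lower bound, fix a polytope $K_0$ of unit surface area close to the centred ball of unit surface area. Choose a direction in which $K_0$ has a unique highest vertex. Cut this vertex off at depth $t$, and rescale by a factor $1+O(t^m)$ to obtain $K_1$ of unit surface area. The widths in that direction differ by $t+O(t^m)$, so $\delta_*(K_0,K_1)\ge ct$. Also $\|S_{K_0}-S_{K_1}\|_{TV}\le ct^m$. When $t$ is a small multiple of $N^{-1/m}$, the two laws of the sample are within $1/2$ in total variation, and Le Cam's bound applies. ∎

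### 4.3 Auxiliary results

Unless another source is given, the following facts can be found in Schneider (2014, Chapters 4, 5, 7 and 8).

**Lemma 4.4 (Classical facts).**

a) *(Minkowski.) Fix $0<a_1<a_2$. Every measure $\mu$ on $\mathbb S$ with barycentre zero and $a_1\le\int|z\cdot v|\,d\mu(v)\le a_2$ for all $z\in\mathbb S$ is the surface area measure of a unique body with Steiner point zero. This body depends continuously on $\mu$ in the weak topology. By compactness, all these bodies lie in one class $\mathcal K(r_0,R_0)$.*

b) *(Diskant.) For $K,L\in\mathcal K(r,R)$ we have $\delta_*(K,L)\le c\|S_K-S_L\|_{TV}^{1/d}$.*

c) *(Cheng and Yau, 1976.) If $S_C$ has a smooth positive density, then $h_C$ is smooth and $Q_C=\nabla^2_{\mathbb S}h_C+h_CI$ is positive definite. The linearisation of $h_C\mapsto\det Q_C$ is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$ on functions orthogonal to the linear ones. Hence a smooth path of such densities gives a $C^1$ path of support functions in $C^{2,1/2}$.*

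d) *The mixed area measure $S(M,C)=S(M,C,\dots,C)$ is defined by $mS(M,C)=\frac d{ds}S_{C+sM}|_{s=0+}$. It is nonnegative, has barycentre zero and extends linearly in $M$ to $C^2$ functions. It satisfies $S(C,C)=S_C$ and $\int h_G\,dS(M,C)=\int h_M\,dS(G,C)$. Minkowski's inequality is $\int h_G\,dS_M\ge d|M|^{m/d}|G|^{1/d}$, with equality for $G=M$. If $C$ is as in c) and $S_M=fS_C$, then $S(M,C)\ge f^{1/m}S_C$.*

e) *(Aleksandrov.) Let $0$ be an interior point of $M$ and let $\xi$ be continuous. The volume of the Wulff shape $\{x:x\cdot v\le h_M(v)+s\xi(v)\text{ for all }v\in\mathbb S\}$ has derivative $\int\xi\,dS_M$ at $s=0$.*

f) *In the chart $y\mapsto(y,1)/\sqrt{1+|y|^2}$, the measure $S_G$ is $\sqrt{1+|y|^2}$ times the Monge–Ampère measure $\mathrm{MA}(h_G(\cdot,1))$. Monge–Ampère measures converge weakly under locally uniform convergence of convex functions (Gutiérrez, 2016).*

g) *(Groemer, 1996, Section 3.4.) $\mathscr C$ multiplies spherical harmonics of even degree $k$ by a nonzero number whose modulus is of order $(1+k)^{-(d+2)/2}$.*

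To see the last inequality in d), recall that the absolutely continuous part of $S_G$ has density $\det Q_G$, where $Q_G$ is defined almost everywhere (Aleksandrov; see Hug, 1999). Take $G=C+sM$ and compare the coefficients of $s$. This gives $S(M,C)\ge\frac1m\operatorname{tr}(Q_C^{-1}Q_M)\,S_C$, and the arithmetic–geometric mean inequality completes the argument.

**Lemma 4.5 (Logarithmic Laplace transform).** *Let $G\in\mathcal K(r_1,R_1)$, $0<T\le1$ and $\Lambda=\Lambda_{G,T}$. Then:*

i) *$0\le D^2\Lambda[e,e]\le R_1^2|e|^2/T$, and $|D^k\Lambda[e,\dots,e]|\le c_kT\,(D^2\Lambda[e,e]/T)^{k/2}$ for $k\ge2$;*

ii) *$|\Lambda-h_G|\le cT\log(2/T)$ on $4B$;*

iii) *$\nabla\Lambda(v)\in G$ and $v\cdot\nabla\Lambda(v)\ge h_G(v)-dT$.*

*Proof.* These facts are known (compare Bubeck and Eldan, 2019). Let $X$ have density proportional to $e^{x\cdot v/T}$ on $G$. Then $\nabla\Lambda(v)=\mathbb EX$, and $D^k\Lambda[e,\dots,e]/T$ is the $k$-th cumulant of $X\cdot e/T$. The equivalence of moments of log-concave variables gives i).

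The upper bound in ii) is immediate. For the lower bound, integrate over $x_0+T(G-x_0)$, where $x_0\in G$ satisfies $x_0\cdot v=h_G(v)$.

For iii), the variable $(h_G(v)-v\cdot X)/T$ has density proportional to $e^{-y}A(y)$. By Brunn's theorem, $A^{1/m}$ is concave on its support, so $A(y)/y^m$ is nonincreasing. The variable is therefore stochastically dominated by a Gamma variable of mean $d$. ∎

The next lemma combines Theorem 2.1.1 of Nesterov and Nemirovskii (1994) with Lemma 1.4.9 and Theorem 1.4.10 of Hörmander (1983).

**Lemma 4.6 (Partition of unity).** *Let $\Phi$ be smooth on $\mathbb R^d$ with positive definite Hessian. Put $|e|_v^2=D^2\Phi(v)[e,e]/T$, and suppose that $|D^3\Phi(v)[e,e,e]|\le c'T|e|_v^3$. Then there is $\rho_0>0$ such that $|v'-v|_v\le\rho_0$ implies $\frac12|e|_v\le|e|_{v'}\le2|e|_v$.*

*For every sufficiently small $\rho$ there is a locally finite smooth partition of unity $(\chi_P)$ subordinate to ellipsoids $P=\{v:|v-v_P|_{v_P}\le\rho\}$. The concentric doubles $2P$ have bounded overlap, and the derivatives of $\chi_P$ are bounded in the norm $|\cdot|_{v_P}$. All bounds depend only on $d,c',\rho$ and the order of the derivative.*

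**Lemma 4.7 (Chaining in two norms).** *Let $Z_i$ be i.i.d., and let $\varepsilon_i$ be i.i.d. standard normal and independent of them. Let $\alpha_0\mapsto F_{\alpha_0}$ be linear, with*
$$\big(\mathbb EF_{\alpha_0}(Z_1)^2\big)^{1/2}\le s\|\alpha_0\|_{C^{d+1}},\qquad \|F_{\alpha_0}\|_\infty\le U\|\alpha_0\|_{C^{d+1}}.$$
*For $x\ge1$, with probability at least $1-4e^{-x}$, both*
$$\sup_{\alpha_0\in\mathcal A}\Big|\frac1N\sum_i\varepsilon_iF_{\alpha_0}(Z_i)\Big|\qquad\text{and}\qquad\sup_{\alpha_0\in\mathcal A}\Big|\frac1N\sum_iF_{\alpha_0}(Z_i)-\mathbb EF_{\alpha_0}(Z_1)\Big|$$
*are at most $c\,(s\sqrt{x/N}+Ux/N)$.*

*Proof.* We use Lemma 3.12 of Nickl and Wang (2024), as restated by Siebel (2024). For a separable class with $L^2$-norms at most $s$ and sup-norms at most $U$, it bounds each of the two suprema, with probability at least $1-2e^{-x}$, by a universal multiple of
$$\frac{J_2+s\sqrt x}{\sqrt N}+\frac{J_\infty+Ux}N.$$
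Here $J_2=\int_0^{4s}\sqrt{\log\mathcal N_2(\rho)}\,d\rho$ and $J_\infty=\int_0^{4U}\log\mathcal N_\infty(\rho)\,d\rho$, where $\mathcal N_2$ and $\mathcal N_\infty$ are the covering numbers in the two norms. By the Kolmogorov–Tikhomirov theorem, the $\rho$-entropy of $\mathcal A$ in $C^{d+1}$ is at most $c\rho^{-d/(d+1)}$. Hence $J_2\le cs$ and $J_\infty\le cU$. ∎
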